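\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
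\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Global and injective dimensions of $F$-modules]{Global and injective dimensions of $F$-modules over arbitrary regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian regular ring of characteristic $p>0$ and dimension $d$. By work of Ma, the category of Lyubeznik's $F_R$-modules has global dimension $d+1$ when $R$ is $F$-finite. We prove this for every $R$, and more generally for $F$-modules with prescribed support on any Noetherian regular scheme. We then determine the modules that attain the bound: an $F_R$-module $N$ has injective dimension $d+1$ if and only if its fiber $N/\m N$ at some maximal ideal of height $d$ is not an injective $F_{R/\m}$-module. We also compute the injective dimension of every $F_R$-finite $F_R$-module, and the global dimension of the category of these modules.
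\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a Noetherian regular ring of characteristic $p>0$ and dimension $d$. The category of Lyubeznik's $F_R$-modules \cite{Ly97} has enough injectives by a theorem of Hochster \cite{Ho}. We write $\id_{F_R}N$ for the injective dimension of $N$ in this category, and $\id_RN$ for that of the underlying $R$-module. The following two results are known.

\begin{theorem}[{\it cf.} Theorem 1.3 in \cite{Ma}]\label{Ma theorem}
If $R$ is $F$-finite and has a canonical module $\omega_R$ satisfying $F^!\omega_R\cong\omega_R$, then the global dimension of the category of $F_R$-modules is $d+1$.
\end{theorem}

\begin{theorem}[{\it cf.} Theorems A and B in \cite{BFWZ}]\label{BFWZ theorem}
If $R$ is $F$-finite, then $\id_{F_R}N\leq\id_RN+1$ for all $F_R$-modules $N$. If $A$ is any $F$-finite Noetherian ring, then the category of unit Cartier modules over $A$ has global dimension at most $\dim A+1$.
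\end{theorem}

The second statement of Theorem \ref{BFWZ theorem} sharpens a bound of Blickle and Fink \cite{BF}. The condition on $\omega_R$ in Theorem \ref{Ma theorem} is now known to be automatic (see Section 2 of \cite{BFWZ}, and \cite{BBST}). However, all of these proofs translate $F$-modules into Cartier modules by duality for the Frobenius, and so they need the Frobenius to be finite. Our first result removes this hypothesis. It also allows nonaffine schemes and arbitrary closed supports.

\begin{theorem}\label{main}
For every Noetherian regular ring $R$ of characteristic $p>0$ and dimension $d\leq\infty$, the category of $F_R$-modules has global dimension $d+1$, and every $F_R$-module $N$ satisfies
\[\id_RN\leq\id_{F_R}N\leq\id_RN+1.\]
More generally, if $Z$ is a nonempty closed subset of a Noetherian regular $\mathbb{F}_p$-scheme $X$, then the category of $F_X$-modules supported on $Z$ has global dimension $\dim Z+1$.
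\end{theorem}

One consequence is that the bound $\dim A+1$ in Theorem \ref{BFWZ theorem} is an equality for every nonzero $A$ (Corollary \ref{cartier}).

Assume from now on that $d$ is finite. Theorem \ref{main} leaves two possible values for $\id_{F_R}N$, and one wants to know which of them occurs. For $N=R$ this question is raised in Remark 3.5 of \cite{Ma}, where it is settled for $F$-finite local rings with finite residue field. Theorem \ref{criterion} below gives a criterion that applies to every $N$. In the top degree, only the closed fibers matter:

\begin{theorem}\label{fiber}
An $F_R$-module $N$ has $\id_{F_R}N=d+1$ if and only if there is a maximal ideal $\m$ of height $d$ such that $N/\m N$ is not an injective $F_{R/\m}$-module.
\end{theorem}

For $F_R$-finite modules, such as the local cohomology modules $H^i_\fa(R)$, the answer is explicit. Call a field $k$ of characteristic $p$ {\it Artin--Schreier complete}, or {\it AS-complete}, if every countable system $x_i-\sum_ja_{ij}x_j^p=b_i$ over $k$ (each sum being finite) has a solution in $k$. A perfect field is AS-complete if and only if it has no finite extension of degree divisible by $p$ (Lemma \ref{fields}).

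\begin{theorem}\label{exact}
Suppose $R$ is a domain, and let $N$ be a nonzero $F_R$-finite $F_R$-module. If $\id_RN=d$ and $R/\m$ is AS-complete for every maximal ideal $\m$ of height $d$ with $\m N\neq N$, then $\id_{F_R}N=d$. In all other cases $\id_{F_R}N=\id_RN+1$.
\end{theorem}

\begin{example}\label{intro example}
Let $k$ be algebraically closed. If $R=k[[x_1,\dots,x_d]]$, then $\id_{F_R}R=d$, so the value $d+1$ considered in Remark 3.5 of \cite{Ma} is not attained. If $R=k[x_1,\dots,x_d]$, then every nonzero $F_R$-finite $F_R$-module $N$ has
\[\id_{F_R}N=\min\{\dim\Supp N+1,\ d\}.\]
\end{example}

The global dimension can drop when one allows only $F_R$-finite modules, and we determine exactly when it does.

\begin{theorem}\label{finite category}
The category of $F_R$-finite $F_R$-modules has global dimension $d+1$ if, for some maximal ideal $\m$ of height $d$, the field $R/\m$ has a finite separable extension of degree divisible by $p$. Otherwise it has global dimension $d$.
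\end{theorem}

As far as we know, Theorems \ref{fiber}, \ref{exact} and \ref{finite category} are new even for polynomial rings over a perfect field.

Section 2 contains background material. In Section 3 we establish a long exact sequence for $\Ext$ groups of $F$-modules, without using Cartier modules, and deduce Theorem \ref{main}. Theorems \ref{fiber} and \ref{exact} are proved in Section 4, where the main step is an approximation argument on one-dimensional quotients of $R$. Theorem \ref{finite category} is proved in Section 5.

\section{Preliminaries}
Throughout, $R$ is a nonzero Noetherian regular ring of characteristic $p>0$ and dimension $d$, and $X$ is a Noetherian regular $\mathbb{F}_p$-scheme. A {\it module} on $X$ means a quasi-coherent sheaf, and $\Ext_X$ and $\id_X$ refer to the category of modules. This category has enough injectives. Injectivity is a local property, and it is preserved by direct limits and by the functor $\Gamma_Y$ that takes the subsheaf of sections supported on a closed set $Y$ (see Section II.7 in \cite{Ha}). The derived functors of $\Gamma_Y$ are denoted $\cH^i_Y$. The {\it global dimension} of an abelian category is the supremum of the integers $i$ for which the Yoneda $\Ext^i$ is not identically zero.

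Let $F$ be pullback along the absolute Frobenius. It commutes with direct limits and with base change. It is exact by \cite{Ku}, and hence it commutes with $\Gamma_Y$.

\begin{definition}[{\it cf.} Definitions 1.1, 1.9 and 2.1 in \cite{Ly97}, and \cite{Bl}]
A {\it $\gamma$-module} is a module $L$ with a linear map $\beta\colon L\to F(L)$. A morphism $(L,\beta)\to(L',\beta')$ is a linear map $g$ with $\beta'g=F(g)\beta$. An {\it $F_X$-module} is a $\gamma$-module whose structure map, then denoted $\theta$, is an isomorphism. The $F_X$-module {\it generated} by a $\gamma$-module $L$ is
\[u(L)=\varinjlim\bigl(L\xrightarrow{\beta}F(L)\xrightarrow{F(\beta)}F^2(L)\to\cdots\bigr).\]
An $F_R$-module is {\it $F_R$-finite} if it is isomorphic to $u(L)$ with $L$ finitely generated over $R$.
\end{definition}

Both $\gamma$-modules and $F_X$-modules form abelian categories, in which kernels, cokernels and direct limits are those of the underlying modules. The functor $u$ is exact, and $u(N)=N$ for an $F_X$-module $N$. Restriction along $L\to u(L)$ identifies $\Hom_{F_X}(u(L),N)$ with the group of morphisms of $\gamma$-modules $L\to N$; the inverse sends $g$ to $u(g)$.

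If $N$ is an $F_R$-module and $v\in N$, we put $v^p=\theta^{-1}(1\otimes v)$. Applying $F$ to the inclusion $R/\Ann v\hookrightarrow N$ shows that
\begin{equation}\label{ann}
\Ann(v^p)=(\Ann v)^{[p]}.
\end{equation}
For a prime $\p$, the $F_{R_\p}$-modules are the $F_R$-modules on which $R\setminus\p$ acts bijectively. For a maximal ideal $\m$, base change makes $N/\m N$ an $F_{R/\m}$-module. If $N=u(L)$ with $L$ finitely generated, then $N/\m N$ is a direct limit of vector spaces of dimension $\dim L/\m L$, so it is finite-dimensional.

We will use the following known results, none of which requires $R$ to be $F$-finite.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(Proposition 1.5 in \cite{HS})} If $J$ is an injective $R$-module, so is $F(J)$.
\item {\rm(Theorem 1.4 in \cite{Ly97})} Every $F_R$-module $N$ has $\id_RN\leq\dim\Supp N$.
\item {\rm(Theorem 3.1 in \cite{Ho})} There are enough injective $F_R$-modules.
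\item {\rm(Proposition 2.3 and Theorems 2.8 and 2.11 in \cite{Ly97})} The $F_R$-finite modules are closed under subobjects, quotients and extensions of $F_R$-modules. Each has finite Bass numbers, and each has a {\rm root}, that is, it equals $u(L)$ with $L$ finitely generated and $\beta$ injective.
\end{enumerate}
\end{theorem}

Statements (a) and (b) are local, so they hold on $X$. So does (c). Indeed, for an affine open $j\colon U\to X$, the functor $j_*$ commutes with $F$ by flat base change. On $F$-modules it is right adjoint to the exact restriction functor, so it preserves injectives. Given $N$, take a finite affine open cover $\{U_a\}$ and embed $N|_{U_a}$ in an injective $F_{U_a}$-module $I_a$. Then $N$ embeds in $\bigoplus_a j_{a*}I_a$.

\begin{definition}
Let $(L,\beta)$ be a $\gamma$-module and $N$ an $F_X$-module. Since $F$ is exact, it acts on $\Ext$ groups, and we define
\[\Phi\colon\Ext^i_X(L,N)\to\Ext^i_X(L,N),\qquad\Phi(\xi)=\theta_N^{-1}\circ F(\xi)\circ\beta.\]
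\end{definition}

The operator $\Phi$ is natural in $(L,\beta)$ and in $N$. Over $R$ it is {\it $p$-linear}: it is additive and $\Phi(r\xi)=r^p\Phi(\xi)$. Its fixed points on $\Hom_X(L,N)$ are the morphisms of $\gamma$-modules, so they form the group $\Hom_{F_X}(u(L),N)$.

\begin{example}\label{residue}
For each prime $\p$ of $R$, say of height $h$, we fix $x_1,\dots,x_h\in\p$ generating $\p R_\p$. We make the residue field $k(\p)$ a $\gamma$-module by the $R_\p$-linear map
\[\sigma\colon k(\p)\to F(k(\p))=R_\p/(x_1^p,\dots,x_h^p),\qquad1\mapsto(x_1\cdots x_h)^{p-1},\]
which is an isomorphism onto the socle.

Suppose $\p=\m$ is maximal. The Koszul complex $K_\bullet(x_1,\dots,x_h;R_\m)$ gives an isomorphism
\begin{equation}\label{top fiber}
\Ext^h_R(R/\m,N)\cong N/\m N,
\end{equation}
under which $\Phi$ becomes $v\mapsto v^p$. Indeed, $\sigma$ lifts to the chain map $K_\bullet(x_1,\dots,x_h)\to K_\bullet(x_1^p,\dots,x_h^p)$ that multiplies the basis vector $e_J$ by $\prod_{j\notin J}x_j^{p-1}$, and this is the identity in degree $h$ ({\it cf.} the proof of Lemma 3.4 in \cite{Ma}).
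\end{example}

\section{The global dimension of $F$-modules}
In this section we prove Theorem \ref{main}. The upper bound rests on two properties of injective $F_X$-modules. We obtain both by applying $u$ to a suitable monomorphism of $\gamma$-modules. The same device is used for Cartier modules in the second proof of Theorem 3.6 in \cite{Ma}; for (a), compare also Example 1.2(b$''$) in \cite{Ly97}.

\begin{proposition}\label{injectives}
Let $I$ be an injective $F_X$-module.
\begin{enumerate}[\rm(a)]
\item The underlying module of $I$ is injective.
\item For every $\gamma$-module $(L,\beta)$, the map $1-\Phi$ is surjective on $\Hom_X(L,I)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Embed $I$ in an injective module $J$. Since $F(J)$ is injective, the map $I\xrightarrow{\theta}F(I)\hookrightarrow F(J)$ extends to a map $J\to F(J)$. This makes $I\to J$ a monomorphism of $\gamma$-modules. Hence $I=u(I)\to u(J)$ is a monomorphism of $F_X$-modules, and it splits. The module $u(J)$ is injective, being a direct limit of the injective modules $F^e(J)$. So its direct summand $I$ is injective.

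(b) Given $g\colon L\to I$, make $L'=I\oplus L$ a $\gamma$-module by
\[\beta'(v,l)=\bigl(\theta(v+g(l)),\ \beta(l)\bigr).\]
Then $I\to L'$ is a monomorphism of $\gamma$-modules, so $I\to u(L')$ splits. Composing a splitting with $L'\to u(L')$ gives a morphism of $\gamma$-modules $\rho\colon L'\to I$ of the form $\rho(v,l)=v+f(l)$. Restricted to $L$, the equation $\theta\rho=F(\rho)\beta'$ reads $\theta f=\theta g+F(f)\beta$. That is, $f-\Phi(f)=g$.
\end{proof}

\begin{theorem}\label{les}
For every $\gamma$-module $L$ and every $F_X$-module $N$, there is a long exact sequence
\[\cdots\to\Ext^i_{F_X}(u(L),N)\to\Ext^i_X(L,N)\xrightarrow{1-\Phi}\Ext^i_X(L,N)\to\Ext^{i+1}_{F_X}(u(L),N)\to\cdots.\]
Moreover, $\id_XN\leq\id_{F_X}N\leq\id_XN+1$.
\end{theorem}
\begin{proof}
Let $N\to I^\bullet$ be an injective resolution of $F_X$-modules. By Proposition \ref{injectives}(a) it is also an injective resolution of modules, which proves the first inequality. By Proposition \ref{injectives}(b) we have an exact sequence of complexes
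\[0\to\Hom_{F_X}(u(L),I^\bullet)\to\Hom_X(L,I^\bullet)\xrightarrow{1-\Phi}\Hom_X(L,I^\bullet)\to0.\]
The operator $\Phi$ on this complex induces $\Phi$ on $\Ext^i_X(L,N)$, because $\theta^{-1}\colon F(I^\bullet)\to I^\bullet$ is a map of resolutions lifting $\theta_N^{-1}$. Taking cohomology gives the long exact sequence. When $L=M$ is an $F_X$-module, it shows that $\Ext^i_{F_X}(M,N)=0$ for $i>\id_XN+1$.
\end{proof}

Analogous sequences are known for the larger categories of all Frobenius modules (Lemma 1.8.1 in \cite{EK}, Construction 3.1.7 in \cite{BL}) and all Cartier modules (\cite{Ma}, \cite{BF}); see \cite{MW1}, \cite{MW2} for derived versions. The point of Theorem \ref{les} is that $\Ext_{F_X}$ is computed among $F_X$-modules. Taking $L=R$ recovers the description of $\Ext^1_{F_R}(R,N)$ in Theorem 4.5 of \cite{Ma}.

\begin{corollary}\label{localize}
Let $\p$ be a prime of $R$. If $I$ is an injective $F_R$-module, then $I_\p$ is an injective $F_{R_\p}$-module. Hence $\id_{F_{R_\p}}N_\p\leq\id_{F_R}N$ for every $F_R$-module $N$.
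\end{corollary}
\begin{proof}
As an $R$-module, $I$ is a direct sum of injective hulls $E(R/\q)$. So $I\to I_\p$ is a surjection of $F_R$-modules whose kernel $I'$, the sum of the summands with $\q\not\subseteq\p$, is an injective $R$-module. By Theorem \ref{les}, $\Ext^1_{F_R}(M,I_\p)\cong\Ext^2_{F_R}(M,I')=0$ for all $M$. Thus $I_\p$ is injective among $F_R$-modules, and in particular among $F_{R_\p}$-modules.
\end{proof}

The next lemma lets us compute $\Phi$ on local cohomology.

\begin{lemma}\label{local cohomology}
Let $N$ be an $F_X$-module, $z$ a closed point, and $Y\subseteq X$ a closed set such that every $\cH^j_Y(N)$ is supported at $z$ (for instance, $Y=\{z\}$). For $\gamma$-modules $L$ supported on $Y$ there are natural isomorphisms
\[\Ext^i_X(L,N)\cong\Hom_X(L,\cH^i_Y(N))\]
commuting with $\Phi$.
\end{lemma}
\begin{proof}
Let $N\to I^\bullet$ be an injective resolution of $F_X$-modules and put $C^\bullet=\Gamma_Y(I^\bullet)$. This is a complex of $F_X$-modules with cohomology $\cH^j_Y(N)$, and $\Hom_X(L,I^\bullet)=\Hom_X(L,C^\bullet)$. The terms of $C^\bullet$ are injective modules, and so are its cohomology modules, by Theorem \ref{known}(b). By induction on the degree, its cycles and boundaries are injective as well, so $C^\bullet$ splits as a complex of modules. Therefore the natural map $H^i(\Hom_X(L,C^\bullet))\to\Hom_X(L,H^i(C^\bullet))$ is bijective. It commutes with $\Phi$ because the projection from cycles to cohomology is a morphism of $F_X$-modules.
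\end{proof}

For the lower bound we adapt the shift construction of Example 2.6 in \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities are part of Theorem \ref{les}, so it suffices to prove the last assertion. The functor $\Gamma_Z$ is right adjoint to the exact inclusion of the $F_X$-modules supported on $Z$, so it carries injective $F_X$-modules to injective objects of this subcategory. Let $N$ be supported on $Z$, and let $N\to I^\bullet$ be an injective resolution of $F_X$-modules. By Proposition \ref{injectives}(a), the cohomology of $\Gamma_Z(I^\bullet)$ is $\cH^\bullet_Z(N)$, so $\Gamma_Z(I^\bullet)$ is again a resolution of $N$. It follows that the $\Ext$ groups of the subcategory agree with $\Ext_{F_X}$. By Theorems \ref{les} and \ref{known}(b), they vanish in degrees greater than $\dim Z+1$.

Now let $Y$ be an irreducible component of $Z$ and $z\in Y$ a closed point. Write $(A,\m,k)$ for $\cO_{X,z}$ and $\p\subset A$ for the prime defining $Y$. Put $c=\hgt\p$, $s=\dim A/\p$ and $h=c+s=\dim A$. The supremum of $s$ over all choices of $Y$ and $z$ is $\dim Z$. So it is enough to find a nonzero $\Ext^{s+1}_{F_X}$ between two $F_X$-modules supported on $Y$.

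Let $N=\cH^c_Y(\cO_X)$. The module $H=H^s_\m(H^c_\p(A))$ is nonzero. This is the nonvanishing of the highest Lyubeznik number \cite{Ly93}, and we recall the reason. We have $H^j_\p(A)=0$ for $j<c$. For $j>c$, the vanishing theorems of Grothendieck and Hartshorne--Lichtenbaum show that $H^j_\p(A)$ is supported at primes of height greater than $j$, so $H^{h-j}_\m(H^j_\p(A))=0$. Thus $H$ is the only term of the spectral sequence $H^i_\m(H^j_\p(A))\Rightarrow H^{i+j}_\m(A)$ that can contribute to $H^h_\m(A)\neq0$.

View $k$ as a coherent sheaf supported at $z$, with the $\gamma$-module structure of Example \ref{residue}. By Lemma \ref{local cohomology}, $W=\Ext^s_X(k,N)$ is the socle of $H$, so it is nonzero, and $\Phi(v)=(x_1\cdots x_h)^{p-1}v^p$. If $0\neq v\in W$, then $\Ann(v^p)=\m^{[p]}$ by (\ref{ann}). Hence $\Phi$ is injective on $W$.

Let $N^\infty=\bigoplus_{j\in\mathbb{Z}}Ne_j$, with the $F_X$-module structure given by $(ve_j)^p=v^pe_{j+1}$. Since $k$ is coherent,
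\[\Ext^s_X(k,N^\infty)=\bigoplus_{j\in\mathbb{Z}}We_j,\qquad\Phi(ve_j)=\Phi(v)e_{j+1}.\]
Let $\xi\neq0$ be an element of this group, with first and last nonzero components in positions $a\leq b$. Then $\xi-\Phi(\xi)$ has nonzero components in the two distinct positions $a$ and $b+1$. So $ve_0$ is not in the image of $1-\Phi$ when $v\neq0$. By Theorem \ref{les}, $\Ext^{s+1}_{F_X}(u(k),N^\infty)\neq0$.
\end{proof}

\begin{corollary}\label{cartier}
For every nonzero $F$-finite Noetherian ring $A$ of characteristic $p$, the category of unit Cartier modules over $A$ has global dimension exactly $\dim A+1$.
\end{corollary}
\begin{proof}
We can write $A=R/\fa$, where $R$ is regular and $F$-finite and has a canonical module with $F^!\omega_R\cong\omega_R$ (Remark 13.6 in \cite{Ga}, and Section 2 in \cite{BFWZ}). By the Kashiwara equivalence (Section 4.1 in \cite{BB}, together with \cite{BF}), unit Cartier modules over $A$ are equivalent to unit Cartier modules over $R$ supported on $V(\fa)$. Tensoring with $\omega_R^{-1}$ identifies the latter with $F_R$-modules supported on $V(\fa)$ (Theorem 2.5 in \cite{Ma}). Now apply Theorem \ref{main}.
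\end{proof}

\section{The injective dimension of an $F$-module}
For the rest of the paper $X=\Spec R$ and $d<\infty$. Fix an $F_R$-module $N$ and an integer $n\geq0$ with $\id_RN\leq n$, and put
\[T(M)=\Ext^{n+1}_{F_R}(M,N).\]
Thus $\id_{F_R}N\leq n$ if and only if $T=0$. By Theorem \ref{les}, $T(u(L))$ is the cokernel of $1-\Phi$ on $\Ext^n_R(L,N)$. We first express the vanishing of $T$ in terms of equations.

\begin{definition}
Let $S$ be an $\mathbb{F}_p$-algebra and $W$ an $S$-module with a $p$-linear operator $\Phi$. An {\it Artin--Schreier system} is a system of equations
\begin{equation}\label{system}
x_i-\sum_{j\in\Lambda}a_{ij}\Phi(x_j)=b_i\qquad(i\in\Lambda),
\end{equation}
where $\Lambda$ is finite or countable, $b_i\in W$, and $A=(a_{ij})$ is a matrix over $S$ with finitely many nonzero entries in each row. We say that $W$ is {\it AS-complete over $S$} if every such system has a solution in $W^\Lambda$. This property passes to products, and to quotients by $\Phi$-stable submodules.
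\end{definition}

Suppose that $S$ is a localization of a quotient of $R$, and that $(L,\beta)$ is a $\gamma$-module over $R$ whose underlying module is an $S$-module. For $A$ as above, let $L_A=\bigoplus_{i\in\Lambda}Le_i$ be the $\gamma$-module with structure map $le_i\mapsto\sum_j\beta(a_{ij}l)e_j$. Then $\Ext^n_R(L_A,N)=\Ext^n_R(L,N)^\Lambda$, and $1-\Phi$ acts on this group by the left side of (\ref{system}). Therefore
\begin{equation}\label{translate}
\Ext^n_R(L,N)\text{ is AS-complete over }S\iff T(u(L_A))=0\text{ for all }A.
\end{equation}

We call an $F_R$-module {\it countably generated} if it is so as an $R$-module. As $R$ is Noetherian, this property passes to submodules.

\begin{lemma}\label{reduction}\leavevmode
\begin{enumerate}[\rm(a)]
\item The class of $F_R$-modules $M$ with $T(M)=0$ is closed under subobjects, extensions and direct sums.
\item If $T(M)=0$ for all countably generated $M$, then $T=0$.
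\item Suppose that $\Ext^n_R(k(\p),N)$ is AS-complete over $k(\p)$ for all primes $\p$ of height $h$. Then $T(M)=0$ for every countably generated $M$ whose associated primes all have height $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Closure under subobjects holds because $\Ext^{n+2}_{F_R}(-,N)=0$ by Theorem \ref{les}. The other two assertions are clear.

(b) Every element $v$ of an $F_R$-module lies in a countably generated $F_R$-submodule. Indeed, we can recursively enlarge $\{v\}$ to a countable set $G$ such that, for each $w\in G$, we have $w^p\in G$ and $w=\sum r_jw_j^p$ for some $r_j\in R$ and $w_j\in G$. The $R$-span $D$ of $G$ then satisfies $\theta(D)=F(D)$.

Let $C$ be the $n$-th cosyzygy in an injective resolution of $N$, so that $T=\Ext^1_{F_R}(-,C)$. Given $F_R$-modules $M'\subseteq M$ and a morphism $M'\to C$, Zorn's lemma gives a maximal extension $M''\to C$ to an $F_R$-submodule of $M$. If $D\subseteq M$ is a countably generated $F_R$-submodule, then $T((M''+D)/M'')=0$, so the morphism extends to $M''+D$. Hence $M''$ contains every such $D$, and $M''=M$. So $C$ is injective.

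(c) The natural map $M\to\bigoplus_{\hgt\p=h}M_\p$ is a monomorphism of $F_R$-modules. By (a), it suffices to show that $T(M_\p)=0$ when $\hgt\p=h$. Each element of $M_\p$ is killed by a power of $\p$. Let $V=(0:_{M_\p}\p)$, a $k(\p)$-vector space of at most countable dimension. Since $F$ is exact, the isomorphism $M_\p\cong F^e(M_\p)$ identifies $(0:_{M_\p}\p^{[p^e]})$ with $F^e(V)$. Hence $\theta(V)\subseteq F(V)$ and $u(V)=M_\p$. Moreover, $\theta(V)$ is killed by $\p$, so it lies in the socle of $F(V)$. After choosing a basis of $V$, this says that $V\cong k(\p)_A$ for some matrix $A$ over $k(\p)$. Now (\ref{translate}) gives $T(M_\p)=0$.
\end{proof}

For an $F_R$-module $M$, let $M^h$ be the union of the submodules $H^0_\fa(M)$ over all ideals $\fa$ of height at least $h$. This gives a filtration by $F_R$-submodules
\[M=M^0\supseteq M^1\supseteq\dots\supseteq M^{d+1}=0.\]
The associated primes of $M/M^h$ have height less than $h$, and those of $M^h/M^{h+1}$ have height exactly $h$.

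\begin{theorem}\label{criterion}
Let $N$ be an $F_R$-module with $\id_RN\leq n$. Then $\id_{F_R}N\leq n$ if and only if $\Ext^n_R(k(\p),N)$ is AS-complete over $k(\p)$ for every prime $\p$. In particular, an $F$-module over a field is injective if and only if it is AS-complete for the operator $v\mapsto v^p$.
\end{theorem}
\begin{proof}
The condition is necessary by (\ref{translate}). If it holds and $M$ is countably generated, then $T(M^h/M^{h+1})=0$ for all $h$ by Lemma \ref{reduction}(c). So $T=0$ by parts (a) and (b) of that lemma.
\end{proof}

Note that $N$ is not localized in Theorem \ref{criterion}. For this reason $\Ext^d_R(k(\p),N)$ can be nonzero when $\hgt\p<d$. For example, $\Ext^1_R(K,R)\cong\widehat R/R$ for a discrete valuation ring $R$ with fraction field $K$. To prove Theorem \ref{fiber} we must show that such primes impose no further condition. The essential case is height $d-1$.

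\begin{proposition}\label{curves}
Suppose that $\Ext^d_R(R/\m,N)$ is AS-complete over $R/\m$ for every prime $\m$ of height $d$. Then $\Ext^d_R(k(\q),N)$ is AS-complete over $k(\q)$ for every prime $\q$ of height $d-1$.
\end{proposition}
\begin{proof}
We take $n=d$. Put $S=R/\q$, $K=k(\q)$ and $W=\Ext^d_R(K,N)$. The Auslander--Buchsbaum formula gives $\pd_RS\leq d-1$, so $\Ext^d_R(S,N)=0$. If $S=K$ there is nothing more to prove. Otherwise $S$ is a one-dimensional domain. Below, $\m$ runs over the maximal ideals of $R$ containing $\q$; all of them have height $d$.

\smallskip
\noindent{\it Step 1: $W$ is a quotient of a product of complete modules.} The element $\sigma(1)$ of Example \ref{residue} lies in $F(S)\subseteq F(K)$. So $S$ and each $S_\m$ are $\gamma$-submodules of $K$, and the decomposition $K/S=\bigoplus_\m K/S_\m$ is one of $\gamma$-modules. Put
\[B_\m=\Ext^d_R(K/S_\m,N),\qquad B=\Ext^d_R(K/S,N)=\prod_\m B_\m.\]
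Since $\Ext^d_R(S,N)=0$, the natural map $\pi\colon B\to W$ is surjective. It is $S$-linear and commutes with $\Phi$. The factors $B_\m$ have the following two properties.
\begin{enumerate}[(i)]
\item $B_\m$ is AS-complete over $S_\m$. Consequently $B$ is AS-complete over $S$.
\item $B_\m$ is $t$-adically complete and separated for every nonzero $t\in\m S$.
\end{enumerate}
Indeed, $K/S_\m$ is the union of the finite length modules $t^{-j}S_\m/S_\m$. So each $u((K/S_\m)_A)$ is countably generated and supported at $\m$, and (i) follows from Lemma \ref{reduction}(c) and (\ref{translate}). By Lemma \ref{local cohomology}, $B_\m=\Hom_R(K/S_\m,H^d_\m(N))$. Each element of $K/S_\m$ is killed by a power of $t$. Hence $\bigcap_jt^jB_\m=0$, and every series $\sum_jt^jg_j$ with $g_j\in B_\m$ has a pointwise sum, which is its $t$-adic limit. This proves (ii).

\smallskip
\noindent{\it Step 2: successive approximation.} Consider a system (\ref{system}) with $a_{ij}\in K$ and $b_i\in W$. By adding equations $x_i=0$ we may assume $\Lambda=\{1,2,\dots\}$. For each $i$ choose $0\neq c_i\in S$ with $c_ia_{ij}\in S$ for all $j$, and set
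\[\lambda_i(x)=c_ix_i-\sum_j(c_ia_{ij})\Phi(x_j).\]
This is an additive function of a sequence $x$ in $B$, in $B_\m$ or in $W$. It suffices to find $x\in B^\Lambda$ with $\pi(\lambda_i(x))=c_ib_i$ for all $i$, since $\pi(x)$ then solves (\ref{system}).

Let $s_r=(c_1\cdots c_r)^r$. Starting from $x^{(0)}=0$, we construct $x^{(r)}\in B^\Lambda$ for $r\geq1$ such that
\begin{equation}\label{approx}
\begin{gathered}
x^{(r)}-x^{(r-1)}\in s_rB^\Lambda,\qquad\pi(\lambda_r(x^{(r)}))=c_rb_r,\\
\lambda_i(x^{(r)})=\lambda_i(x^{(r-1)})\quad\text{for }i<r.
\end{gathered}
\end{equation}
Since $W$ is a $K$-vector space and $\pi$ is surjective, there is $w\in B$ with
\[c_rs_r\pi(w)=c_rb_r-\pi(\lambda_r(x^{(r-1)})).\]
For $i\leq r$ the elements $s_r^{p-1}a_{ij}$ lie in $S$. So by (i) there are $z_1,\dots,z_r\in B$ with
\[z_i-\sum_{j\leq r}(s_r^{p-1}a_{ij})\Phi(z_j)=\delta_{ir}w\qquad(1\leq i\leq r).\]
Put $z_j=0$ for $j>r$. As $\Phi(s_rz_j)=s_r^p\Phi(z_j)$, we get $\lambda_i(s_rz)=\delta_{ir}c_rs_rw$ for $i\leq r$. Thus $x^{(r)}=x^{(r-1)}+s_rz$ satisfies (\ref{approx}).

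\smallskip
\noindent{\it Step 3: passage to the limit.} Let $v_i=\lambda_i(x^{(i)})\in B$. By (\ref{approx}), $\pi(v_i)=c_ib_i$, and $\lambda_i(x^{(r)})=v_i$ for all $r\geq i$. It remains to solve the equations $\lambda_i(x)=v_i$, $i\in\Lambda$, in $B$, and we may do this in each factor $B_\m$ separately.

If $\m S$ contains none of the $c_i$, then these are units of $S_\m$. After dividing by them we have an Artin--Schreier system over $S_\m$, which has a solution by (i). Suppose instead that $t=c_l\in\m S$ for some $l$. Then $t^r$ divides $s_r$ for $r\geq l$. By (ii) and (\ref{approx}), each coordinate of the image of $x^{(r)}$ in $B_\m^\Lambda$ converges $t$-adically as $r\to\infty$. Each $\lambda_i$ involves only finitely many coordinates, and it is continuous because $\Phi(t^jB_\m)\subseteq t^{pj}B_\m$. So the limit is a solution in $B_\m$.
\end{proof}

\begin{lemma}\label{small height}
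Let $M$ be a countably generated $R$-module whose associated primes all have height at most $d-2$. Then $\Ext^d_R(M,N)=0$.
\end{lemma}
\begin{proof}
We may assume $d\geq2$. Write $M$ as the union of a chain $M_1\subseteq M_2\subseteq\cdots$ of finitely generated submodules. By the Auslander--Buchsbaum formula, $\pd_RM_j\leq d-1$, and $\pd_{R_\p}(M_j)_\p\leq d-2$ whenever $\hgt\p\leq d-1$. Hence $\Ext^d_R(M_j,N)=0$, the module $D_j=\Ext^{d-1}_R(M_j,R)$ has finite length, and $\Ext^{d-1}_R(M_j,N)\cong D_j\otimes_RN$ naturally. The Milnor exact sequence now gives
\[\Ext^d_R(M,N)\cong{\varprojlim_j}^1(D_j\otimes_RN).\]
For fixed $j$, the images of $D_l\to D_j$ stabilize as $l\to\infty$, because $D_j$ has finite length. Then so do the images of $D_l\otimes N\to D_j\otimes N$. Thus the Mittag-Leffler condition holds, and the right side vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
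We take $n=d$. Let $\m$ have height $d$. By (\ref{top fiber}) and the last statement of Theorem \ref{criterion}, $N/\m N$ is an injective $F_{R/\m}$-module if and only if $\Ext^d_R(R/\m,N)$ is AS-complete. If this fails for some $\m$, then $\id_{F_R}N=d+1$ by Theorems \ref{criterion} and \ref{les}.

Suppose it holds for all $\m$ of height $d$. If $d=0$ we are done by Theorem \ref{criterion}. Otherwise, let $M$ be a countably generated $F_R$-module. Then $T(M^d)=0$ by Lemma \ref{reduction}(c), and $T(M^{d-1}/M^d)=0$ by the same lemma and Proposition \ref{curves}. Finally, $T(M/M^{d-1})$ is a quotient of $\Ext^d_R(M/M^{d-1},N)$, which is zero by Lemma \ref{small height}. By Lemma \ref{reduction}(a) and (b) we get $T=0$, that is, $\id_{F_R}N\leq d$.
\end{proof}

To apply Theorem \ref{fiber} we need some facts about fields. A field $k$ always carries the operator $x\mapsto x^p$. By Theorem \ref{criterion}, it is AS-complete if and only if it is an injective $F_k$-module.

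\begin{lemma}\label{fields}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}[\rm(a)]
\item A nonzero finite-dimensional $F_k$-module $V$ is injective if and only if $k$ is AS-complete.
\item The fraction field of a discrete valuation ring is not AS-complete.
\item If $k$ is perfect, it is AS-complete if and only if it has no finite extension of degree divisible by $p$. A finite extension $k'$ of a perfect field $k$ is AS-complete if and only if $k$ is.
\item All {\rm finite} Artin--Schreier systems over $k$ have solutions in $k$ if and only if $k$ has no finite separable extension of degree divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tensor products of $F_k$-modules are $F_k$-modules, and so is the dual $V^*$. We have $\Hom_{F_k}(M,I\otimes V)=\Hom_{F_k}(M\otimes V^*,I)$, so tensoring with a finite-dimensional $F_k$-module preserves injectives. Thus $V$ is injective if $k$ is. Conversely, if $V$ is injective, then $V\otimes V^*$ is AS-complete, and so is its quotient $k$.

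(b) If $t$ is a uniformizer, the equation $x-x^p=t^{-1}$ has no solution: the valuation of $x-x^p$ is either nonnegative or divisible by $p$.

(c) For perfect $k$, the $F_k$-modules are the left modules over the skew Laurent polynomial ring $k\{F,F^{-1}\}$. This is a principal left ideal domain, so by Baer's criterion its injective modules are the divisible ones. Hence $k$ is AS-complete if and only if every nonzero additive polynomial over $k$ is surjective on $k$. By a theorem of Whaples \cite{Wh}, this holds if and only if $k$ has no finite extension of degree divisible by $p$. That condition passes from $k$ to $k'$. Conversely, the trace $k'\to k$ is surjective and commutes with $p$-th powers, so $k$ is AS-complete if $k'$ is.

(d) The left side of a system of $r$ equations is an endomorphism of the algebraic group $\mathbb{G}_a^r$ whose Jacobian matrix is the identity. It is therefore \'etale and surjective, so the system has a solution $x$ over a finite separable extension $k'$. If $p\nmid[k':k]$, then $[k':k]^{-1}\operatorname{Tr}_{k'/k}(x)$ is a solution over $k$.

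Conversely, suppose $k$ has a finite separable extension of degree divisible by $p$. In its Galois closure, let $k'$ be the fixed field of an automorphism of order $p$. By Artin--Schreier theory, some equation $x-x^p=b$ with $b\in k'$ has no solution in $k'$. Written in a $k$-basis of $k'$, it is a finite Artin--Schreier system over $k$ with no solution.
\end{proof}

Next we treat the case $\id_RN<d$. The last part of the proof extends the computation in Example 4.8 of \cite{Ma}.

\begin{theorem}\label{below d}
Let $R$ be a domain and $N$ a nonzero $F_R$-module such that $N_f$ is a finitely generated $R_f$-module, possibly zero, for some $0\neq f\in R$. If $\id_RN<d$, then $\id_{F_R}N=\id_RN+1$.
\end{theorem}
\begin{proof}
Let $n=\id_RN$. After replacing $f$ by a multiple, we may assume that $N_f$ is free. By Theorem \ref{les} and Corollary \ref{localize}, it suffices to find a prime $\p$ with $\id_{F_{R_\p}}N_\p\geq n+1$.

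If $\m$ is a prime of height $h\geq1$, then $R_\m$ has a regular system of parameters $t,y_2,\dots,y_h$ with $f\notin(y)=(y_2,\dots,y_h)$. This is clear for $h=1$. For $h\geq2$, let $x_1,x_2$ be part of a regular system of parameters. The regular parameters $x_1+x_2^j$, $j\geq1$, generate distinct primes of height one, so one of them does not divide $f$. Take it as $y_h$ and apply induction to $R_\m/(y_h)$.

Suppose first that $N_f\neq0$. Since $n<d$, we can choose $\m$ of height $n+1$. Let $\p\subset R$ be the contraction of $(y)$. It has height $n$ and does not contain $f$, so $N\otimes k(\p)$ is nonzero and finite-dimensional. Moreover, $k(\p)$ is the fraction field of the discrete valuation ring $R_\m/(y)$. By Lemma \ref{fields}(a) and (b), $N\otimes k(\p)$ is not injective. Theorem \ref{fiber} for $R_\p$ gives $\id_{F_{R_\p}}N_\p=n+1$.

Now suppose that $N_f=0$. Choose a prime $\m$ at which the $n$-th Bass number of $N$ is nonzero, and replace $R$ and $N$ by $R_\m$ and $N_\m$. Then $f\in\m$, so $h=\dim R\geq1$ and we can choose $t,y_2,\dots,y_h$ as above. The ideal $(f,y)$ is $\m$-primary and $N_f=0$, so $H^j_{(y)}(N)=H^j_\m(N)$ for all $j$. The module $H=H^n_\m(N)$ is nonzero, since its socle is $\Ext^n_R(R/\m,N)$ by Lemma \ref{local cohomology}. Make $L=R/(y)$ a $\gamma$-module by $1\mapsto(y_2\cdots y_h)^{p-1}$. The same lemma gives
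\[\Ext^n_R(L,N)=(0:_H(y)),\qquad\Phi(v)=(y_2\cdots y_h)^{p-1}v^p.\]
A nonzero element $v$ of this module has annihilator $(t^j,y)$ for some $j\geq1$, which we call its order. By (\ref{ann}),
\[\Ann\Phi(v)=(t^{pj},y_2^p,\dots,y_h^p):(y_2\cdots y_h)^{p-1}=(t^{pj},y).\]
So $v-\Phi(v)$ has order $pj\geq2$. A nonzero element of the socle of $H$ has order $1$, so it is not in the image of $1-\Phi$. Hence $\Ext^{n+1}_{F_R}(u(L),N)\neq0$ by Theorem \ref{les}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\beta\colon L\to F(L)$ be a root of $N$. The modules $L$ and $F(L)$ have the same rank, so $\beta$ becomes an isomorphism after inverting some $f\neq0$, and then $N_f\cong L_f$. Thus Theorem \ref{below d} applies when $\id_RN<d$. When $\id_RN=d$, we have $\id_{F_R}N\in\{d,d+1\}$. The fibers $N/\m N$ are finite-dimensional, so the result follows from Theorem \ref{fiber} and Lemma \ref{fields}(a).
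\end{proof}

\begin{corollary}\label{finite type}
Let $R$ be a regular domain of finite type over a perfect field $k$. Let $N$ be a nonzero $F_R$-finite $F_R$-module and put $s=\dim\Supp N$. Then $\id_{F_R}N=s+1$ if $k$ has a finite extension of degree divisible by $p$, and $\id_{F_R}N=\min\{s+1,d\}$ otherwise.
\end{corollary}
\begin{proof}
We have $\id_RN=s$. For infinite $k$ this is Theorem 3.5 in \cite{Zh}. For finite $k$ it follows by base change to $R\otimes_k\overline{k}$, which changes neither the Bass numbers nor the dimension of the support. If $s=d$, then $\m N\neq N$ for some $\m$ of height $d$, by (\ref{top fiber}). Each $R/\m$ is a finite extension of $k$, so Theorem \ref{exact} and Lemma \ref{fields}(c) give the result.
\end{proof}

Theorem \ref{exact} and Corollary \ref{finite type} prove the claims of Example \ref{intro example}.

\begin{remark}\leavevmode
\begin{enumerate}
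\item A remark at the end of Section 4 of the arXiv version of \cite{BFWZ} states that the unit Cartier module $\omega_A$ has injective dimension $\dim A+1$ whenever $A$ is equidimensional and Cohen--Macaulay. By Example \ref{intro example}, this needs a hypothesis on the residue fields; it already fails for $A=\overline{\mathbb{F}}_p$. The conclusions about the global dimension drawn there are correct, by Corollary \ref{cartier}.
\item The hypothesis on $N_f$ in Theorem \ref{below d} cannot be dropped, even for torsion modules. Let $R=k[[x_1,\dots,x_d]]$ with $k$ algebraically closed and $d\geq2$, and let $K$ be its fraction field. Since $\id_{F_R}R=d$ and $\id_{F_R}K\leq1$, we get $\id_{F_R}(K/R)=\id_R(K/R)=d-1$.
\item For imperfect fields, AS-completeness is not determined by the absolute Galois group, or even by the first-order theory. Let $a\in k\setminus k^p$. In a solution of $x_i-x_{i+1}^p=b_i$ ($i\geq1$) with $b_i\in\{0,a\}$, the element $x_1$ determines all the $b_i$. So an imperfect AS-complete field is uncountable, and the separable closure of $\mathbb{F}_p(t)$ is not AS-complete. But a nonprincipal ultrapower of this field, indexed by $\mathbb{N}$, is separably closed and $\aleph_1$-saturated. It is therefore AS-complete by Lemma \ref{fields}(d).
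\end{enumerate}
\end{remark}

\section{The global dimension of $F$-finite $F$-modules}
Let $\cB$ be the abelian category of $F_R$-finite $F_R$-modules. We first check that its $\Ext$ groups are the ones studied above.

\begin{proposition}\label{same ext}
For $M,N\in\cB$ and all $i$, the natural map $\Ext^i_\cB(M,N)\to\Ext^i_{F_R}(M,N)$ is bijective.
\end{proposition}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $i\geq1$. We claim that every class in either group is killed by pullback along some surjection $M'\to M$ in $\cB$. For $\Ext^i_\cB$ this is a general property of Yoneda extensions. For $\Ext^1_{F_R}$ it holds because $\cB$ is closed under extensions. For $i\geq2$, write $M=u(L)$ with $L$ finitely generated, choose a surjection $P\to L$ with $P$ free of finite rank, and lift $\beta$ to a map $P\to F(P)$. Then $M'=u(P)$ lies in $\cB$ and surjects onto $M$, and $\Ext^i_{F_R}(M',N)=0$ by Theorem \ref{les}. This proves the claim.

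For an exact sequence $0\to M''\to M'\to M\to0$ in $\cB$, the kernel of $\Ext^i(M,N)\to\Ext^i(M',N)$ is, in either category, the cokernel of $\Ext^{i-1}(M',N)\to\Ext^{i-1}(M'',N)$. By induction, the natural map restricts to an isomorphism between these two kernels. Together with the claim, this shows that it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite category}]
By Proposition \ref{same ext} and Theorem \ref{main}, the global dimension of $\cB$ is at most $d+1$. Let $\m$ have height $d$. By (\ref{top fiber}), $\Ext^d_R(R/\m,R)=R/\m$, and $\Phi$ fixes the element $1$. So $\Ext^d_{F_R}(u(R/\m),R)\neq0$ by Theorem \ref{les}, and the global dimension is at least $d$.

Suppose that $k=R/\m$ has a finite separable extension of degree divisible by $p$. By Lemma \ref{fields}(d), some finite Artin--Schreier system over $k$ has no solution. If $A$ is its matrix, then $1-\Phi$ is not surjective on $\Ext^d_R(k_A,R)$. Hence $\Ext^{d+1}_{F_R}(u(k_A),R)\neq0$, and $u(k_A)\in\cB$.

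Now suppose that no residue field at a prime of height $d$ has such an extension. Let $M,N\in\cB$, and use the notation of Section 4 with $n=d$. We must show that $T(M)=0$. A root $L$ of $M/M^d$ embeds in $M/M^d$, so it has no associated prime of height $d$. Hence $\Ext^d_R(L,N)=0$ and $T(M/M^d)=0$. The module $M^d$ is the direct sum of the modules $H^0_\m(M)$ with $\hgt\m=d$. Fix such an $\m$ and put $k=R/\m$. The socle of $H^0_\m(M)$ is finite-dimensional by Theorem \ref{known}(d). As in the proof of Lemma \ref{reduction}(c), it follows that $H^0_\m(M)\cong u(k_A)$ for a finite matrix $A$. By (\ref{top fiber}), $T(u(k_A))$ vanishes if every system with matrix $A$ has a solution in $N/\m N$. Written in a basis of the finite-dimensional space $N/\m N$, such a system is a finite Artin--Schreier system over $k$, and it has a solution by Lemma \ref{fields}(d). Therefore $T(M^d)=0$, and so $T(M)=0$.
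\end{proof}

\end{document}
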